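\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand \ZZ {{\mathbb Z}}
\newcommand \QQ {{\mathbb Q}}
\newcommand \CC {{\mathbb C}}
\newcommand \PR {{\mathbb P}}
\newcommand \AF {{\mathbb A}}
\newcommand \Le {{\mathbb L}}
\newcommand \Gm {{\mathbb G}_{\rm m}}
\newcommand \bcB {{\mathscr B}}
\newcommand \bcC {{\mathscr C}}
\newcommand \bcS {{\mathscr S}}
\newcommand \bcU {{\mathscr U}}
\newcommand \bcX {{\mathscr X}}
\newcommand \bcY {{\mathscr Y}}
\newcommand \bcZ {{\mathscr Z}}
\newcommand \Cyc {{\rm Cyc}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{pf}{\par \noindent{\em Proof}.}{\hfill $\square$ \par \medskip}

\begin{document}

\title[Classifying spaces of alternating groups]
{\bf Motives of classifying spaces of alternating groups}
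\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
\noindent We solve, for alternating groups, Totaro's problem of deciding when the classifying space of a finite group is mixed Tate. Namely, the motive of $BA_n$ over $\CC $ is mixed Tate with integral coefficients for every $n$. Consequently, $BA_n$ satisfies the K\"unneth formula for Chow groups, and its Ekedahl invariants are trivial. We also prove the mixed Tate property for the finite special linear, special unitary, symplectic and orthogonal groups, away from the defining characteristic, and for the variety of polynomials equipped with a non-zero square root of the discriminant. The proofs rest on a theorem about cyclic powers of stacks carrying a torsor under a cyclic group.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{s-intro}

The quotient of $\AF ^n$ by the symmetric group $\Sigma _n$ is an affine space. The quotient by the alternating group $A_n$ is its double cover branched along the discriminant, and Noether's problem asks whether this cover is rational. It is so for $n\leq 5$, see \cite{Maeda}, while for general $n$ even stable rationality over $\CC $ is, to our knowledge, open. The problem has a motivic counterpart. In \cite{Totaro2} Totaro defined the compactly supported motive of the classifying space $BG$ and asked for which finite groups $G$ it is mixed Tate. This property implies the K\"unneth formula for the Chow groups of $BG$ and the triviality of its unramified cohomology. Thus it fails for Saltman's counterexamples to Noether's problem, \cite{Saltman}. Totaro proved it for symmetric groups, and for finite general linear groups in cross characteristic. The purpose of this paper is to prove it for alternating groups, and for the other classical matrix groups listed in Theorem B below.

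The difficulty can be seen on Sylow subgroups. Those of $\Sigma _n$ are products of iterated wreath products, which Totaro treats by means of cyclic products of varieties, \cite{Totaro1}, \cite{Totaro2}. This covers $A_n$ at odd primes. It also covers $A_n$ for $n\equiv 2,3 \pmod 4$, where a Sylow $2$-subgroup of $A_n$ is isomorphic to one of $\Sigma _{n-2}$. In general, however, one has to pass to a subgroup of index two, and the mixed Tate property is not inherited by normal subgroups of prime index. Indeed, every finite $\ell $-group, including Saltman's, is subnormal in a Sylow subgroup of a symmetric group.

The closest earlier results for arbitrary $n$ are birational. Bogomolov and Petrov proved that the unramified cohomology of $A_n$ is trivial, \cite{BP}, and Merkurjev proved that $BA_n$ is $\ell $-retract rational for every prime $\ell $, \cite{Merkurjev}. These statements concern the generic point of the classifying space, whereas the mixed Tate property constrains cycles of all codimensions. Our main results are the following.

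\medskip

\begin{itemize}

\item[]{}

{\it {\sc Theorem A.} For every $n$, the classifying space $BA_n$ over an algebraically closed field is mixed Tate, with coefficients in any ring in which the exponential characteristic is invertible. In particular, over $\CC $ it is mixed Tate with integral coefficients.
}

\end{itemize}

\medskip

\begin{itemize}

\item[]{}

{\it {\sc Theorem B.} If, in addition, the prime power $q$ is invertible in the coefficient ring, the same holds for the groups $SL_n(q)$, $SU_n(q)$ and $Sp_{2n}(q)$, and, for odd $q$, for the groups $O^{\epsilon }_n(q)$, $SO^{\epsilon }_n(q)$ and $\Omega _{2n+1}(q)$.
}

\end{itemize}

\medskip

We do not prove that $BA_n$ is stably rational, nor that its class in the Grothendieck ring of stacks is equal to $1$.

The method is to keep the character throughout the induction. If $H$ is the kernel of a homomorphism from a group $P$ onto a cyclic group $\mu $, we study the morphism $BP\to B\mu $, whose fibre is $BH$. We introduce a class of stacks which are linear over $B\mu $, and show that it is closed under cyclic powers. One half of this argument is a filtration of a power whose intermediate terms are given by the K\"unneth rule. Such filtrations are used for cyclic products in \cite{Totaro1}, and are developed abstractly, as K\"unneth towers, by Gorchinskiy and Guletski\u \i \ in \cite{GG}. The other half is a geometric study of the wreath product of two cyclic groups, relative to a character. Stratifications of monomial representations were used in the absolute setting in \cite{Totaro2} and \cite{Padurariu}. In the relative setting we need to pass between two different toric structures on the same projective space.

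The text is organized as follows. In Section \ref{s-prelim} we recall motives of quotient stacks and reduce the problem to Sylow subgroups (Lemma \ref{transfer}). In Section \ref{s-linear} we define linear $\mu $-stacks, show that the total spaces of their torsors are mixed Tate (Proposition \ref{lintate}), and state the result on cyclic powers (Theorem \ref{cyclic}). Its proof is given in Section \ref{s-proof}. In Section \ref{s-groups} we obtain a criterion for normal subgroups with cyclic quotient (Theorem \ref{criterion}), which gives Theorem A (Theorem \ref{thmA}) and Theorem B (Theorem \ref{thmB}). Section \ref{s-disc} deals with the square root of the discriminant (Theorem \ref{disc}). In the appendix we compute the classes of the relevant Sylow subgroups in the Grothendieck ring of stacks.

\section{Preliminary results}
\label{s-prelim}

Throughout, $k$ is an algebraically closed field, and $R$ is a commutative ring in which the exponential characteristic of $k$ is invertible. Let $DM$ be the big triangulated category of motives over $k$ with coefficients in $R$. An object of $DM$ is {\it mixed Tate} if it lies in the smallest triangulated subcategory which contains all $R(j)$, $j\in \ZZ $, and is closed under arbitrary direct sums. Mixed Tate objects are closed under Tate twists, direct summands and sequential homotopy colimits.

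By a {\it stack} we mean a stack isomorphic to $[X/G]$, where $X$ is a smooth quasi-projective scheme over $k$ and $G$ is a finite group. All substacks are assumed to be smooth, and all vector bundles have constant rank. For a vector bundle $E$ we write $E^{\times }$ for the complement of the zero section. We shall often use the isomorphisms
  $$
  [(G\times _HX)/G]\simeq [X/H]\qquad \hbox{and}\qquad
  [X/G]\simeq [(X/N)/(G/N)]\; ,
  $$
where $H$ is a subgroup of $G$, and $N$ is a normal subgroup acting freely.

Let $\bcX =[X/G]$, let $V$ be a faithful representation of $G$, and let $U_i$ be the open subset of $V^{\oplus i}$ on which $G$ acts freely. The motive of $\bcX $ is
  $$
  M(\bcX )={\rm hocolim}_i\; M((X\times U_i)/G)\; .
  $$
The following properties are standard, see \cite[Section 4.2]{MV} and \cite[Section 2]{HPL}. The motive $M(\bcX )$ depends only on $\bcX $, and it is the usual motive when $\bcX $ is a scheme. For a vector bundle $E$ on $\bcX $ one has $M(E)\simeq M(\bcX )$. For a closed substack $\bcZ $ of pure codimension $c$ there is a distinguished triangle
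  $$
  M(\bcX \smallsetminus \bcZ )\to M(\bcX )\to M(\bcZ )(c)[2c]\to
  M(\bcX \smallsetminus \bcZ )[1]\; .
  $$
We say that $\bcX $ is a {\it Tate stack} if $M(\bcX )$ is mixed Tate.

Fix a stack $\bcB $. A class $\bcC $ of stacks over $\bcB $, closed under isomorphisms over $\bcB $ and containing the empty stack, will be called {\it saturated} if it satisfies three conditions:

\medskip

\begin{itemize}

\item[{\rm (S1)}]
If $\bcZ $ is a closed substack of $\bcX $, and two of the stacks $\bcZ $, $\bcX $, $\bcX \smallsetminus \bcZ $ are in $\bcC $, then so is the third.

\item[{\rm (S2)}]
If $E$ is a vector bundle on $\bcX $, then $E$ is in $\bcC $ if and only if $\bcX $ is.

\item[{\rm (S3)}]
If $E$ is a vector bundle of positive rank on $\bcX $, and $E^{\times }$ is in $\bcC $, then $\bcX $ is in $\bcC $.

\end{itemize}

\medskip

A {\it stratification} of $\bcX $ is a finite partition into locally closed substacks $\bcS _1,\dots ,\bcS _r$, such that each $\bcS _i$ is closed in the complement of the preceding ones.

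\begin{lemma}
\label{formal}
Let $\bcC $ be a saturated class.
\begin{itemize}
\item[{\rm (i)}] Given a stratification of $\bcX $, if all but one of the stacks $\bcX ,\bcS _1,\dots ,\bcS _r$ are in $\bcC $, then so is the remaining one.
\item[{\rm (ii)}] Let $\bcY $ be either $E^{\times }$, for a vector bundle $E$ of positive rank on $\bcX $, or a torsor over $\bcX $ under $\Gm ^r$. Then $\bcY $ is in $\bcC $ if and only if $\bcX $ is.
\end{itemize}
\end{lemma}

\begin{pf}
Assertion (i) follows from (S1) by induction on $r$. If $\bcX $ is in $\bcC $, then so is $E^{\times }$, by (S2) and (S1). The converse is (S3). A torsor under $\Gm ^r$ is a tower of $r$ morphisms of the form $E^{\times }\to \bcX '$, with $E$ a line bundle.
\end{pf}

\begin{lemma}
\label{tatesat}
Tate stacks form a saturated class over ${\rm Spec}(k)$.
\end{lemma}

\begin{pf}
A stack is Tate if and only if its connected components are. Therefore (S1) follows from the Gysin triangle, and (S2) follows from homotopy invariance.

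Suppose that $E^{\times }$ is Tate. The stack $(E^{\oplus m})^{\times }$ is stratified according to the position of the first non-zero component, and each stratum is a vector bundle over $E^{\times }$. Hence $(E^{\oplus m})^{\times }$ is Tate. It remains to see that the morphism
  $$
  {\rm hocolim}_m\; M((E^{\oplus m})^{\times })\longrightarrow M(\bcX )
  $$
is an isomorphism. Interchanging the homotopy colimits, we may assume that $\bcX $ is a scheme, and by the Mayer--Vietoris triangle we may assume that $E$ is trivial of rank $r>0$. The claim then holds because the inclusion of $\AF ^{rm}\smallsetminus 0$ into $\AF ^{r(m+1)}\smallsetminus 0$ is $\AF ^1$-homotopic to a constant map.
\end{pf}

The next lemma is the usual transfer argument, as in \cite{Totaro2}.

\begin{lemma}
\label{transfer}
Let $G$ be a finite group. Suppose that, for each prime $\ell $ which is not invertible in $R$, the classifying stack of a Sylow $\ell $-subgroup of $G$ is Tate. Then $BG$ is Tate.
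\end{lemma}

\begin{pf}
Let $H$ be a subgroup of $G$. The transposes of the finite \'etale morphisms $U_i/H\to U_i/G$ are finite correspondences, compatible with the inclusions $U_i\subset U_{i+1}$. They give a morphism $M(BG)\to M(BH)$, whose composition with $M(BH)\to M(BG)$ is the multiplication by $[G:H]$. Let $H$ run through the trivial subgroup and the Sylow subgroups in the statement. The indices $[G:H]$ generate the unit ideal of $R$, so $M(BG)$ is a direct summand of the sum of the motives $M(BH)$.
\end{pf}

In \cite{Totaro2} the space $BG$ is called mixed Tate if its compactly supported motive is mixed Tate. It is proved in Section 8 of loc.cit. that, for an embedding $G\subset GL_d$, this happens if and only if the compactly supported motive $M^c(GL_d/G)$ is mixed Tate.

\begin{lemma}
\label{compare}
If $BG$ is a Tate stack, then $BG$ is mixed Tate in the sense of \cite{Totaro2}.
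\end{lemma}

\begin{pf}
Let $V_i$ be the variety of $i$-tuples of linearly independent vectors in $k^d$. Then $[V_0/G]=BG$, and $[V_{i+1}/G]$ is the complement of a subbundle in a vector bundle over $[V_i/G]$. By Lemma \ref{tatesat}, the variety $Y=V_d/G\simeq GL_d/G$ is Tate. Being compact, $M(Y)$ lies in the thick subcategory generated by the objects $R(j)$. Hence so does its dual. The dual is $M^c(Y)$, up to a twist and a shift, see \cite{Voevodsky} and \cite{Kelly}.
\end{pf}

\section{Linear stacks over a cyclic group}
\label{s-linear}

In this section we introduce the class of stacks on which the induction will be carried out. The main result is Theorem \ref{cyclic}, which says that this class is preserved by cyclic powers. Its consequence for finite groups is Corollary \ref{kernel}.

Fix a prime $\ell $ different from the characteristic of $k$, and a finite $\ell $-subgroup $\mu $ of $k^{\times }$. The subgroups of $\mu $ are the groups $\mu _m$ of $m$-th roots of unity, where $m$ divides the order of $\mu $. A {\it $\mu $-stack} is a stack $\bcX $ with a morphism to $B\mu $, that is, with a $\mu $-torsor
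  $$
  \tilde \bcX \longrightarrow \bcX \; .
  $$
Any character $\chi :G\to \mu $ makes $[X/G]$ into a $\mu $-stack. In particular, if $\bcX =BG$, then $\tilde \bcX $ is a disjoint union of $[\mu :\chi (G)]$ copies of $B\ker (\chi )$. If a normal subgroup $N$ acts freely on $X$ and is contained in $\ker (\chi )$, then $[X/G]$ and $[(X/N)/(G/N)]$ are isomorphic as $\mu $-stacks. The product of two $\mu $-stacks is a $\mu $-stack by means of the multiplication $\mu \times \mu \to \mu $.

A $\mu $-stack is said to be {\it linear} if it belongs to the smallest saturated class over $B\mu $ containing the stacks $B\mu _m$, for all subgroups $\mu _m\subset \mu $. This is a relative variant of the linear schemes used in \cite{Totaro1}.

\begin{proposition}
\label{lintate}
If $\bcX $ is a linear $\mu $-stack, then $\tilde \bcX $ is a Tate stack.
\end{proposition}

\begin{pf}
Closed substacks and vector bundles pull back from $\bcX $ to $\tilde \bcX $. So, by Lemma \ref{tatesat}, the $\mu $-stacks $\bcX $ for which $\tilde \bcX $ is Tate form a saturated class. If $\bcX =B\mu _m$, then $\tilde \bcX $ is the finite set $\mu /\mu _m$.
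\end{pf}

\begin{lemma}
\label{abelian}
Let $D$ be a finite abelian $\ell $-group with a character $\chi :D\to \mu $. Let $D$ act on a torus $T$ by translations, through a homomorphism $D\to T$. Then $BD$ and $[T/D]$ are linear.
\end{lemma}

\begin{pf}
The stack $[T/D]$ is a $T$-torsor over $BD$. By Lemma \ref{formal}, it is linear if and only if $BD$ is. We may therefore choose $T$ so that $D\to T$ is injective. Then $N=\ker (\chi )$ acts freely on $T$, and $[T/D]\simeq [(T/N)/\chi (D)]$ is a torsor under the torus $T/N$ over the linear stack $B\chi (D)$.
\end{pf}

\begin{lemma}
\label{product}
The product of two linear $\mu $-stacks is linear.
\end{lemma}

\begin{pf}
For any $\mu $-stack $\bcY $, the class of all $\bcX $ such that $\bcX \times \bcY $ is linear is saturated. If $\bcY =B\mu _m$, this class contains every $B\mu _{m'}$ by Lemma \ref{abelian}, and so it contains all linear stacks. Now let $\bcY $ be any linear stack. By what has just been proved, the corresponding class again contains every $B\mu _m$, and hence all linear stacks.
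\end{pf}

The following lemma is needed only for Theorem B.

\begin{lemma}
\label{plane}
Let $G$ be a finite $\ell $-subgroup of $GL_2(k)$. Then $BG$ is linear with respect to any character $\chi :G\to \mu $.
\end{lemma}

\begin{pf}
The stack $[(\AF ^2\smallsetminus 0)/G]$ is of the form $E^{\times }$ over $BG$, and is a $\Gm $-torsor over $[\PR ^1/G]$. By Lemma \ref{formal}, it is enough to show that $[\PR ^1/G]$ is linear. The stabilizer of a point of $\PR ^1$ is diagonalizable, since its order is invertible in $k$. By Lemma \ref{abelian}, we may therefore replace $\PR ^1$ by the open subset $Y$ of points whose stabilizers consist of scalar matrices. Let $Y'$ be the preimage of $Y$ in $\AF ^2\smallsetminus 0$. It is enough to show that $[Y'/G]$ is linear.

The group $G$ acts freely on $Y'$. Let $N=\ker (\chi )$, and let $N_0$ be the group of scalar matrices in $N$. As $N/N_0$ acts freely on $Y$, the morphism $Y'/N\to Y/N$ is a torsor under $\Gm /N_0\simeq \Gm $, equivariant with respect to $G/N$. Thus $[Y'/G]$ is a $\Gm $-torsor over $[(Y/N)/(G/N)]$.

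The curve $Y/N$ is the complement of finitely many $G/N$-orbits in $\PR ^1/N\simeq \PR ^1$. The group $G/N$ is cyclic of order invertible in $k$, so it acts on a suitable coordinate of this projective line through a character. The line is then the union of two fixed points and a torus on which $G/N$ acts by translations. We conclude by Lemmas \ref{abelian} and \ref{formal}.
\end{pf}

Let $C$ be the cyclic group of order $\ell $, with a generator $\sigma $, and fix a character $\psi :C\to \mu $. We write $G\wr C=G^{\ell }\rtimes C$, where $\sigma $ permutes the factors cyclically. The {\it cyclic power} of a $\mu $-stack $\bcX $ is the stack
  $$
  \Cyc (\bcX )=[\bcX ^{\ell }/C]\; .
  $$
It maps to $\Cyc (B\mu )=B(\mu \wr C)$, and we make it into a $\mu $-stack by the homomorphism
  $$
  \mu \wr C\to \mu \; ,\qquad
  (g_1,\dots ,g_{\ell };c)\mapsto g_1\cdots g_{\ell }\, \psi (c)\; .
  $$
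If $\bcX =[X/G]$, with the structure given by a character $\chi $, then $\Cyc (\bcX )=[X^{\ell }/(G\wr C)]$, with the structure given by the character $\chi (g_1)\cdots \chi (g_{\ell })\psi (c)$.

\begin{theorem}
\label{cyclic}
If $\bcX $ is a linear $\mu $-stack, then $\Cyc (\bcX )$ is linear, for any choice of $\psi $.
\end{theorem}

We postpone the proof to the next section and first draw the conclusion we need. The $\ell $-groups {\it of wreath type} form, by definition, the smallest class of groups which contains the finite abelian $\ell $-groups and the finite $\ell $-subgroups of $GL_2(k)$, and is closed under isomorphisms, direct products and the operation $P\mapsto P\wr C$.

\begin{corollary}
\label{kernel}
Let $P$ be an $\ell $-group of wreath type. Then $BP$ is linear with respect to any character $P\to \mu $. If $H$ is a normal subgroup of $P$ and $P/H$ is cyclic, then $BH$ is a Tate stack.
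\end{corollary}

\begin{pf}
We use induction on the construction of $P$, starting with Lemmas \ref{abelian} and \ref{plane}. A character of a direct product is a product of characters of the factors, so Lemma \ref{product} applies. A character of $P\wr C$ is invariant under conjugation by $\sigma $, and therefore has the same restriction $\chi $ to each of the $\ell $ factors $P$. It is thus of the form $\chi (g_1)\cdots \chi (g_{\ell })\psi (c)$, and Theorem \ref{cyclic} applies. For the last assertion, choose $\mu $ isomorphic to $P/H$ and use Proposition \ref{lintate}.
\end{pf}

\section{The proof of Theorem \ref{cyclic}}
\label{s-proof}

We need two stratifications. The first is the geometric form of a K\"unneth tower, cf. \cite{Totaro1} and \cite{GG}. Both rely on the fact that, $\ell $ being prime, the cyclic shift acts freely on the set of non-empty proper subsets of $\ZZ /\ell $.

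\begin{lemma}
\label{tower}
Let $\bcZ $ be a closed substack of a $\mu $-stack $\bcX $, and let $\bcU $ be its complement. Then $\Cyc (\bcX )$ has a stratification $\bcS _0,\dots ,\bcS _{\ell }$, in which $\bcS _0=\Cyc (\bcZ )$, $\bcS _{\ell }=\Cyc (\bcU )$, and, for $0<i<\ell $, the $\mu $-stack $\bcS _i$ is a disjoint union of $\frac{1}{\ell }\binom{\ell }{i}$ copies of $\bcZ ^{\ell -i}\times \bcU ^i$.
\end{lemma}

\begin{pf}
Stratify $\bcX ^{\ell }$ by the number $i$ of coordinates lying in $\bcU $. The $i$-th stratum is a disjoint union of products $\bcZ ^{\ell -i}\times \bcU ^i$, indexed by the subsets of $\ZZ /\ell $ with $i$ elements. If $0<i<\ell $, these subsets are permuted freely by $C$. The quotient by $C$ is then the disjoint union of one product for each orbit, with the $\mu $-torsor restricted from $\bcX ^{\ell }$.
\end{pf}

\begin{lemma}
\label{boundary}
Let $Y$ be either $\AF ^{\ell }\smallsetminus 0$ or $\PR ^{\ell -1}$, and let $Y^{\circ }$ be the open torus where all coordinates are non-zero. Let a finite $\ell $-group $\Gamma $, equipped with a character to $\mu $, act on $Y$ by monomial transformations. Assume that the subgroup $\Gamma _0$ of elements acting diagonally is abelian and has index $\ell $. Then $[Y/\Gamma ]$ is linear if and only if $[Y^{\circ }/\Gamma ]$ is linear.
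\end{lemma}

\begin{pf}
For a non-empty proper subset $I$ of the set of coordinates, let $Y_I$ be the locus where exactly the coordinates from $I$ are non-zero. It is a torus, on which $\Gamma _0$ acts by translations. The group $\Gamma /\Gamma _0$ acts on the coordinates through an $\ell $-cycle, so it permutes the subsets $I$ freely. Ordering the subsets by cardinality, we get a stratification of $[Y/\Gamma ]$ by stacks of the form $[Y_I/\Gamma _0]$, followed by $[Y^{\circ }/\Gamma ]$. The former are linear by Lemma \ref{abelian}, and Lemma \ref{formal} applies.
\end{pf}

\begin{proposition}
\label{base}
For each subgroup $\mu _m\subset \mu $, the $\mu $-stack $\Cyc (B\mu _m)$ is linear.
\end{proposition}

\begin{pf}
The stack in question is $BG$, where $G=\mu _m\wr C$, with the character $g_1\cdots g_{\ell }\, \psi (c)$. If $m=1$, the group is abelian and Lemma \ref{abelian} applies. So we assume that $\ell $ divides $m$. All coordinates below are indexed by $\ZZ /\ell $.

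\medskip

{\it Step 1: reduction to a torus.} The group $G$ acts monomially on $\AF ^{\ell }$, with coordinates $z_i$. By (S3) and Lemma \ref{boundary}, it is enough to show that $[\Gm ^{\ell }/G]$ is linear.

Let $N$ be the kernel of the multiplication $\mu _m^{\ell }\to \mu _m$. It is normal in $G$, lies in the kernel of the character, and acts freely on $\Gm ^{\ell }$. We have
  $$
  \Gamma =G/N=\mu _m\times C\; ,
  $$
and the induced character of $\Gamma $ sends $(\xi ,c)$ to $\xi \psi (c)$. A Laurent monomial in the $z_i$ is $N$-invariant if and only if its exponents are all congruent modulo $m$. The group of such monomials is generated by
  $$
  y=\prod _iz_i\qquad \hbox{and}\qquad u_i=z_i^m\, y^{-m/\ell }\; ,
  $$
with the single relation $\prod _iu_i=1$. Hence
  $$
  \Gm ^{\ell }/N=\Gm \times S\; ,\qquad
  S=\{ u\in \Gm ^{\ell }\mid \textstyle \prod _iu_i=1\} \; .
  $$
The group $C$ fixes $y$ and shifts the $u_i$ cyclically. A generator $\zeta $ of $\mu _m$ multiplies $y$ by $\zeta $, and multiplies each $u_i$ by $\omega =\zeta ^{-m/\ell }$, which is a primitive $\ell $-th root of unity. Thus $[\Gm ^{\ell }/G]$ is a $\Gm $-torsor over $[S/\Gamma ]$, and it is enough to show that $[S/\Gamma ]$ is linear.

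\medskip

{\it Step 2: compactification.} Let $T$ be the open torus in the projective space $\PR ^{\ell -1}$ with homogeneous coordinates $w_i$. The formulas
  $$
  u_i=w_{i+1}/w_i
  $$
define an isomorphism $T\simeq S$. Under this isomorphism, $\sigma $ acts by a cyclic permutation matrix $s$, and $\zeta $ acts by the diagonal matrix $a$ multiplying $w_i$ by $\omega ^i$. So the action of $\Gamma $ extends to $\PR ^{\ell -1}$. By Lemma \ref{boundary}, it is enough to show that $[\PR ^{\ell -1}/\Gamma ]$ is linear.

\medskip

{\it Step 3: change of toric structure.} Since $\psi (\sigma )\in \mu _{\ell }\subset \mu _m$, the kernel of the character of $\Gamma $ is generated by the element
  $$
  \gamma =(\psi (\sigma )^{-1},\sigma )
  $$
of order $\ell $, and $\Gamma =\mu _m\times \langle \gamma \rangle $. The element $\gamma $ acts on $\PR ^{\ell -1}$ by a matrix $b=a^js$, for some $j$. We have
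  $$
  a^{\ell }=1\qquad \hbox{and}\qquad ba=\eta \, ab\; ,
  $$
where $\eta $ is a primitive $\ell $-th root of unity. Let $v$ be an eigenvector of $b$, with eigenvalue $\lambda $. Then $a^iv$ is an eigenvector with eigenvalue $\eta ^i\lambda $, so the vectors $a^iv$, $i\in \ZZ /\ell $, form a basis. Let $x_i$ be the corresponding homogeneous coordinates, and let $T'$ be the open torus where all $x_i$ are non-zero.

In the new coordinates $\zeta $ acts by a cyclic shift, while $\gamma $ multiplies $x_i$ by $\eta ^i$. Apply Lemma \ref{boundary} again, now with $\Gamma _0=\mu _{m/\ell }\times \langle \gamma \rangle $. We are reduced to showing that $[T'/\Gamma ]$ is linear.

\medskip

{\it Step 4: linearization.} The endomorphism of the torus $T'$ given in homogeneous coordinates by
  $$
  (x_i)_i\longmapsto (x_{i+1}/x_i)_i
  $$
is the composition of an isomorphism $T'\simeq S$ with the quotient morphism $S\to S/\mu _{\ell }=T'$. Its kernel is generated by the point $(\eta ^i)_i$, so it is the quotient of $T'$ by the free action of $\langle \gamma \rangle $. It also commutes with the cyclic shift. As $\gamma $ lies in the kernel of the character, we obtain an isomorphism of $\mu $-stacks
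  $$
  [T'/\Gamma ]\simeq [T'/\mu _m]\; ,
  $$
where $\zeta $ acts on the right hand side by the cyclic shift.

This last action is induced by a linear action of $\mu _m$ on $\AF ^{\ell }$. Since $B\mu _m$ is linear, Lemma \ref{formal} shows that $[(\AF ^{\ell }\smallsetminus 0)/\mu _m]$ is linear, and then that $[\PR ^{\ell -1}/\mu _m]$ is linear. By Lemma \ref{boundary}, with $\Gamma _0=\mu _{m/\ell }$, the stack $[T'/\mu _m]$ is linear too.
\end{pf}

We can now prove Theorem \ref{cyclic}.

\medskip

\begin{pf}
Let $\bcC $ be the class of linear $\mu $-stacks $\bcX $ for which $\Cyc (\bcX )$ is linear. It contains the empty stack and, by Proposition \ref{base}, all the stacks $B\mu _m$. So it suffices to check that $\bcC $ is saturated.

Let $\bcZ $ be closed in $\bcX $, with complement $\bcU $, and suppose that two of these three stacks are in $\bcC $. Then all three are linear. By Lemma \ref{product}, the strata $\bcS _1,\dots ,\bcS _{\ell -1}$ of Lemma \ref{tower} are linear. Two of the stacks $\Cyc (\bcZ )$, $\Cyc (\bcX )$, $\Cyc (\bcU )$ are linear by assumption, and Lemma \ref{formal} gives the third. This proves (S1).

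If $E$ is a vector bundle of rank $r$ on $\bcX $, then $\Cyc (E)$ is a vector bundle of rank $\ell r$ on $\Cyc (\bcX )$. This proves (S2).

Finally, let $r>0$ and suppose that $E^{\times }$ is in $\bcC $. Then $\bcX $ is linear. Apply Lemma \ref{tower} to the zero section $\bcX \subset E$. The stratum $\bcS _0$ is the zero section of $\Cyc (E)$. Hence $\Cyc (E)^{\times }$ is stratified by copies of the products $\bcX ^{\ell -i}\times (E^{\times })^i$, $0<i<\ell $, and by $\Cyc (E^{\times })$. All these stacks are linear, so $\Cyc (E)^{\times }$ is linear. Therefore $\Cyc (\bcX )$ is linear, and (S3) holds for $\bcC $.
\end{pf}

\section{Alternating groups and classical groups}
\label{s-groups}

Here we combine Corollary \ref{kernel} with the transfer and obtain the two theorems stated in the introduction.

\begin{theorem}
\label{criterion}
Let $G$ be a finite group whose Sylow $\ell $-subgroups are of wreath type for every prime $\ell $ not invertible in $R$. Let $H$ be a normal subgroup of $G$, such that $G/H$ is cyclic. Then $BH$ is a Tate stack, and it is mixed Tate in the sense of \cite{Totaro2}.
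\end{theorem}

\begin{pf}
Let $\ell $ be a prime which is not invertible in $R$. Then $\ell $ is different from the characteristic of $k$. If $P$ is a Sylow $\ell $-subgroup of $G$, then $P\cap H$ is a Sylow $\ell $-subgroup of $H$, because $H$ is normal. The group $P/(P\cap H)$ embeds into $G/H$ and so is cyclic. By Corollary \ref{kernel}, the stack $B(P\cap H)$ is Tate. It remains to apply Lemmas \ref{transfer} and \ref{compare}.
\end{pf}

\begin{lemma}
\label{sylow}
If the Sylow $\ell $-subgroups of a finite group $G$ are of wreath type, then so are those of $G\wr \Sigma _n$. In particular, the Sylow $\ell $-subgroups of $\Sigma _n$ are of wreath type.
\end{lemma}

\begin{pf}
Let $P_0$ be a Sylow $\ell $-subgroup of $G$, put $P_{i+1}=P_i\wr C$, and let $n=\sum _in_i\ell ^i$ be the expansion of $n$ in base $\ell $. The product of the groups $P_i^{n_i}$ embeds into $G\wr \Sigma _n$, and its index is prime to $\ell $.
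\end{pf}

The next result is Theorem A.

\begin{theorem}
\label{thmA}
For every $n$, the classifying space $BA_n$ over $k$ is mixed Tate with coefficients in $R$.
\end{theorem}

\begin{pf}
By Lemma \ref{sylow}, Theorem \ref{criterion} applies to $G=\Sigma _n$ and $H=A_n$.
\end{pf}

\begin{corollary}
\label{conseq}
Let $k=\CC $. For every $n$ and every smooth variety $Y$, the product map
  $$
  CH^*(BA_n)\otimes _{\ZZ }CH^*(Y)\longrightarrow CH^*(BA_n\times Y)
  $$
is an isomorphism. The Ekedahl invariants of $A_n$, defined in \cite{Ekedahl2}, vanish in all non-zero degrees.
\end{corollary}

\begin{pf}
Both assertions hold for any finite group whose classifying space over $\CC $ is mixed Tate with integral coefficients. The first implication is proved in \cite{Totaro2}, and the second is the main result of \cite{Scavia}.
\end{pf}

We turn to classical groups over the field with $q$ elements. Let $G$ be one of the groups $GL_n(q)$, $GU_n(q)$, $Sp_{2n}(q)$ or, for odd $q$, one of the groups $O^{\epsilon }_n(q)$, $SO_{2n+1}(q)$. Here $O^{\epsilon }_n(q)$ stands for the full orthogonal group of any non-degenerate quadratic form in $n$ variables. For a prime $\ell $ not dividing $q$, a Sylow $\ell $-subgroup of $G$ is a direct product of groups of the form
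  $$
  (\cdots (Q\wr C)\wr \cdots )\wr C\; ,
  $$
with zero or more wreath factors. If $\ell $ is odd, then $Q$ is cyclic, see \cite{Weir} and \cite[Section 4.10]{GLS}. If $\ell =2$, then $Q$ is cyclic, dihedral, semidihedral or generalized quaternion, see \cite{CF}. The following is Theorem B.

\begin{theorem}
\label{thmB}
Assume that $q$ is invertible in $R$. Let $H$ be one of the groups $SL_n(q)$, $SU_n(q)$, $Sp_{2n}(q)$ or, for odd $q$, one of the groups $O^{\epsilon }_n(q)$, $SO^{\epsilon }_n(q)$, $\Omega _{2n+1}(q)$. Then $BH$ is mixed Tate with coefficients in $R$.
\end{theorem}

\begin{pf}
Let $\ell $ be a prime which is not invertible in $R$. Then $\ell $ does not divide $q$ and is different from the characteristic of $k$. Each group $Q$ in the above description has a faithful representation of dimension at most two over $k$. Hence the Sylow $\ell $-subgroups of the groups $G$ listed there are of wreath type. Each group $H$ in the statement is normal, with cyclic quotient, in one of these groups $G$. The quotient is trivial, or is given by the determinant or by the spinor norm. We conclude by Theorem \ref{criterion}.
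\end{pf}

\begin{remark}
{\rm The imprimitive complex reflection group $G(m,d,n)$ is normal in $(\ZZ /m)\wr \Sigma _n$, with cyclic quotient of order $d$. So Theorem \ref{criterion} and Lemma \ref{sylow} apply to it as well. This includes the Weyl groups of type $D_n$.}
\end{remark}

\section{The square root of the discriminant}
\label{s-disc}

We now return to the variety in Noether's problem. Assume that $n\geq 2$ and that the characteristic of $k$ is not $2$. Let $F_n\subset \AF ^n$ be the set of points with pairwise distinct coordinates. Then $F_n/A_n$ is the smooth affine variety of pairs $(f,y)$, where $f$ is a monic polynomial of degree $n$ and
  $$
  y^2={\rm disc}(f)\neq 0\; .
  $$

\begin{theorem}
\label{disc}
The motive of $F_n/A_n$ is mixed Tate with coefficients in $R$.
\end{theorem}

\begin{pf}
For a partition $\pi $ of the set $\{ 1,\dots ,n\} $, let $L_{\pi }\subset \AF ^n$ be the linear subspace of points whose coordinates are constant on the blocks of $\pi $. Let $L_{\pi }^{\circ }$ be its open subset where different blocks have different coordinates. Consider a chain
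  $$
  \tau =(\pi _0<\pi _1<\dots <\pi _r)
  $$
of successively coarser partitions, where $\pi _0$ is the partition into singletons. Let $G_{\tau }$ be the stabilizer of $\tau $ in $\Sigma _n$, and put $H_{\tau }=G_{\tau }\cap A_n$.

The group $G_{\tau }$ is the automorphism group of the rooted forest whose vertices on level $i$ are the blocks of $\pi _i$. It is therefore obtained from the trivial group by direct products and the operations $G\mapsto G\wr \Sigma _m$. By Lemma \ref{sylow} and Theorem \ref{criterion}, the stack $BH_{\tau }$ is Tate. Hence so is the vector bundle $[L_{\pi _r}/H_{\tau }]$ over it.

We claim that $[L^{\circ }_{\pi _r}/H_{\tau }]$ is Tate for every chain $\tau $, and argue by induction on the number of blocks of $\pi _r$. The space $L_{\pi _r}$ is the disjoint union of $L^{\circ }_{\pi _r}$ and the sets $L^{\circ }_{\pi }$ with $\pi >\pi _r$. The stabilizer of such a partition $\pi $ in $H_{\tau }$ is $H_{\tau '}$, where $\tau '$ is obtained by appending $\pi $ to $\tau $. Thus $[L_{\pi _r}/H_{\tau }]$ is stratified by stacks of the form $[L^{\circ }_{\pi }/H_{\tau '}]$, followed by $[L^{\circ }_{\pi _r}/H_{\tau }]$. The former are Tate by the induction hypothesis, and the claim follows from Lemmas \ref{tatesat} and \ref{formal}. For $r=0$ the claim is the assertion of the theorem.
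\end{pf}

\section{Appendix: classes in the Grothendieck ring of stacks}

Linearity also gives information which is not visible in $DM$. Let $k=\CC $, and let $\Le $ be the class of the affine line. By \cite{Ekedahl1}, the Grothendieck ring of algebraic stacks with affine stabilizers is obtained from the Grothendieck ring of varieties by inverting $\Le $ and all $\Le ^r-1$, $r\geq 1$. For a finite subgroup $H\subset GL_d$ one has $\{ BH\} =\{ GL_d/H\} /\{ GL_d\} $ in this ring.

\begin{proposition}
\label{class}
Let $H$ be a normal subgroup, with cyclic quotient, of an $\ell $-group $P$ of wreath type. Then $\{ BH\} =1$. In particular, this holds for every Sylow subgroup of an alternating group.
\end{proposition}

\begin{pf}
Let $\Lambda $ be the subring generated by $\Le ^{\pm 1}$ and all $(\Le ^r-1)^{-1}$, and choose $\mu \simeq P/H$. If $E$ is a vector bundle of rank $r$ on a stack $\bcY $, then $\{ E\} =\Le ^r\{ \bcY \} $ and $\{ E^{\times }\} =(\Le ^r-1)\{ \bcY \} $. It follows that the $\mu $-stacks $\bcX $ with $\{ \tilde \bcX \} \in \Lambda $ form a saturated class. This class contains all $B\mu _m$, so $\{ BH\} \in \Lambda $ by Corollary \ref{kernel}.

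The virtual Poincar\'e polynomial extends to a homomorphism from the Grothendieck ring of stacks to $\QQ (t)$. It sends $\Le $ to $t^2$, and is therefore injective on $\Lambda $. Since $GL_d$ is connected, $H$ acts trivially on its rational cohomology with compact supports. So $GL_d/H$ and $GL_d$ have the same virtual Poincar\'e polynomial. The image of $\{ BH\} $ in $\QQ (t)$ is thus $1$, whence $\{ BH\} =1$.
\end{pf}

We have no analogue of Lemma \ref{transfer} in the Grothendieck ring of stacks, and Proposition \ref{class} does not determine the class of $BA_n$ itself.

\end{document}
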